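\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\mv}{\mathcal{MV}}
\newcommand{\wt}{\mathop{\rm wt}\nolimits}
\newcommand{\Conv}{\mathop{\rm Conv}\nolimits}
\newcommand{\pair}[2]{\langle #1,\,#2 \rangle}
\newcommand{\ve}{\varepsilon}
\newcommand{\ti}[1]{\widetilde{#1}}
\newcommand{\bzero}{\mathbf{0}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bz}{\mathbf{z}}

\numberwithin{equation}{subsection}

\makeatletter
\renewcommand\section{\@startsection{section}{1}{0pt}
{-3.5ex plus -1ex minus -.2ex}{1.0ex plus .2ex}{\large\bf}}
\renewcommand\subsection{\@startsection{subsection}{2}{0pt}
{2.5ex plus 1ex minus .2ex}{-1em}{\bf}}
\makeatother

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[subsection]
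\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{\Large\bf Short proofs of the Naito-Sagaki criteria \\
for Mirkovi\'c-Vilonen polytopes in Demazure crystals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Naito and Sagaki determined which MV polytopes belong to a given
Demazure crystal or opposite Demazure crystal, and computed the
extremal MV polytopes. We give short proofs of these theorems.
For Demazure crystals, we show that the edges of length zero of an
MV polytope multiply to a well-defined element of the $0$-Hecke
monoid. For the other theorems, we show that the last element of a
$j$-string is obtained by reflecting one half of the polytope.
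The same reflection gives a proof, in a few lines, of the theorem of
Kato, Naito, and Sagaki that the extremal MV polytope contains every
member of its Demazure crystal.
\end{abstract}

\section{Introduction.}
\label{sec:intro}

Let $G$ be a connected semisimple complex algebraic group of
simply-laced type, with Lie algebra $\Fg$, Weyl group $W$, and longest
element $w_0 \in W$, and let $\Fg^{\vee}$ be the Langlands dual of $\Fg$.
Mirkovi\'c and Vilonen \cite{MV} found bases of the irreducible
$\Fg^{\vee}$-modules formed by cycles in the affine Grassmannian of $G$.
The moment polytopes of these cycles, introduced by Anderson \cite{A},
are known as Mirkovi\'c-Vilonen (MV for short) polytopes.
Kamnitzer \cite{Kam1}, \cite{Kam2} characterized them by a condition on
their $2$-faces, and used them to build models $\mv(\lambda)$ and
$\mv(\infty)$ of the crystals $\CB(\lambda)$ and $\CB(\infty)$.

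Each $x \in W$ gives rise to Demazure crystals $\mv_x(\lambda)$ and
$\mv_x(\infty)$, an opposite Demazure crystal $\mv^x(\lambda)$, and an
extremal MV polytope $P_{x\lambda}$. The main theorem of Naito and Sagaki
\cite[Theorem~3.2.1]{NS} says that $P$ belongs to $\mv_x(\lambda)$
(resp., $\mv_x(\infty)$) exactly when, along the path in $P$ given by
some (or any) reduced word for $w_0$, the edges of length zero contain a
reduced word for $xw_0$. They also characterized $\mv^x(\lambda)$ by
vertices \cite[Theorem~3.5.1]{NS}, computed $P_{x\lambda}$
\cite[Theorem~4.1.5]{NS}, and proved that $\mv^x(\lambda)$ consists of
the polytopes containing $P_{x\lambda}$ \cite[Theorem~4.5.1]{NS}.
In this paper we reprove all four theorems in full. Most of the work in
\cite{NS} goes into following chosen subwords through braid moves; we
never have to do this.

For the main theorem, we attach to $P$ a single map
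$\pi_P \colon W \to W$, independent of $x$. It is the composite, over
the edges of length zero along a path, of the maps
$\pi_j(y)=\max(y,\,s_jy)$. The relations defining an MV polytope say
directly that $\pi_P$ is independent of the path, and the theorem then
reduces to the identity $\pi_{e_j^{\max}P}=\pi_P \circ \pi_j$; see
\S\ref{subsec:prf-main}. As in \cite{NS}, a check in rank two is
followed by Kashiwara's recursion. With $\pi_P$ in place of a subword,
however, the first step is an equality of four numbers, and the second
needs neither the exchange condition nor two separate inclusions.

The other three theorems come from one observation: $f_j^{\max}P$ is
obtained by keeping half of the vertices of $P$ and reflecting them in
$s_j$; see Proposition~\ref{prop:mirror}, which we prove from the
definitions. It yields a closed formula for the vertices of
$P_{x\lambda}$, so that the construction and verification of these
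vertices in \cite[\S\S4.2--4.4]{NS} become unnecessary. It also shows
that $P \in \mv^x(\lambda)$ if and only if $P$ contains the single point
$x\lambda$; see Theorem~\ref{thm:opdem}. The four proofs use only
elementary facts on Weyl groups and the results of Kamnitzer and
Kashiwara stated in \S\S\ref{subsec:MV}, \ref{subsec:cry},
\ref{subsec:dem}, and \ref{subsec:opdem}, on which \cite{NS} rests as
well.

Several earlier works are close to ours. The maps $\pi_j$ give the usual
action of the $0$-Hecke monoid (see \cite{No}), and
Lemma~\ref{lem:word} is a form of a standard fact on Demazure products
(see \cite[\S3]{KM}). Lemma~\ref{lem:inv} can be viewed as a tropical
counterpart of Lusztig's cell decomposition of the totally nonnegative
unipotent monoid \cite{Lu}. Corollary~\ref{cor:vertex} is not new: it is
equivalent to Kamnitzer's formula for string data
\cite[Theorem~6.6]{Kam2}, which was inspired by work of Morier-Genoud
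(see \cite{MG}) and is quoted without proof in \cite{NS}. Ehrig \cite{E}
gave a related construction of the vertices from LS galleries.
The inclusion in Corollary~\ref{cor:KNS}, left open in
\cite[\S4.6]{NS}, was first proved by Kato, Naito, and Sagaki \cite{KNS}
by means of the affine Grassmannian. Fujita \cite{F} described opposite
Demazure crystals by reduced subwords in string coordinates, a
counterpart of Theorem~\ref{thm:main}. Further results on vanishing edge
lengths, and on Bruhat interval polytopes in type $A$, are due to Dykes
\cite{D} and Sanchez \cite{S}, respectively.

The paper is arranged as follows. In \S\ref{sec:MV}, we recall MV
polytopes and their crystal structure. The main theorem is stated in
\S\ref{subsec:main} and proved in \S\ref{subsec:prf-main}; nothing
after that point is needed for it.
In \S\S\ref{subsec:opdem}--\ref{subsec:prf-opdem}, we treat opposite
Demazure crystals, and in \S\ref{sec:ext}, extremal MV polytopes.
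Finally, \S\ref{sec:more} contains two more applications of the
reflection, one of them a second proof of the main theorem that involves
only one reduced word.

\section{Mirkovi\'c-Vilonen polytopes.}
\label{sec:MV}

\subsection{MV data.}
\label{subsec:MV}

Let $\alpha_i$, $h_i$, $s_i$ $(i \in I)$ be the simple roots, simple
coroots, and simple reflections of $\Fg$. We set
$\Fh_{\BR}:=\sum_i \BR h_i$ and $C:=\sum_i \BR_{\ge 0}h_i$. We write $e$
for the identity of $W$, $\ell$ for the length, $\le$ for the Bruhat
order, $R(w_0)$ for the set of reduced words for $w_0$, and
$m:=\ell(w_0)$. Subwords need not be consecutive. The following facts
are used freely (see \cite[Chaps.~2 and 3]{BB}): the subword and lifting
properties of $\le$; any reduced word extends to an element of $R(w_0)$;
any two elements of $R(w_0)$ are connected by braid moves.

An \emph{edge} is a pair $\{w,\,ws_i\} \subset W$. Suppose that a family
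$(\mu_w)_{w \in W}$ in $\Fh_{\BR}$ satisfies
\begin{equation*}
\mu_{ws_i}-\mu_w \in \BZ\,wh_i
\quad \text{for all $w \in W$ and $i \in I$}.
\end{equation*}
The coefficient of $wh_i$ is unchanged if $w$ and $ws_i$ are
interchanged; we call it the \emph{length} of the edge. The family is a
\emph{GGMS datum} if all lengths are nonnegative. In this case, by
\cite[Proposition~2.2]{Kam1},
\begin{equation} \label{eq:poly}
P:=\Conv\{\mu_w \mid w \in W\}=\bigcap_{w \in W}(\mu_w+wC).
\end{equation}
The polytope $P$ determines the family, so we write $\mu_w=\mu_w(P)$.
Given $\bi=(i_1,\dots,i_m) \in R(w_0)$, we set
$w_l:=s_{i_1} \cdots s_{i_l}$ for $0 < l \le m$, and denote by
$n^{\bi}_l(P)$ the length of the edge $\{w_ls_{i_l},\,w_l\}$. To avoid a
clash with the longest element, we write $w^{\bi}_l$ for $w_l$ whenever
$l=0$ is allowed, with $w^{\bi}_0:=e$.

A \emph{face} is a coset $u\langle s_i,\,s_k \rangle$ with $i \ne k$; we
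always take $u$ to be its shortest element. It has two \emph{sides},
which are the two paths from $u$ to its longest element. If $s_i$ and
$s_k$ commute, the face is a square, and opposite edges have equal
lengths because $uh_i$ and $uh_k$ are linearly independent. Otherwise it
is a hexagon. Let $(a,b,c)$ be the lengths along its side $(i,k,i)$, and
$(a',b',c')$ those along its side $(k,i,k)$. The first side has
directions $uh_i$, $uh_i+uh_k$, $uh_k$, and the second has the same
directions in reverse order. Hence, whatever the signs of the lengths,
\begin{equation} \label{eq:close}
a+b=b'+c', \qquad b+c=a'+b'.
\end{equation}

\begin{dfn}
A GGMS datum is an \emph{MV datum}, and its polytope is an
\emph{MV polytope}, if every hexagon satisfies
\begin{equation} \label{eq:MV}
\min(a,c)=b', \qquad b=\min(a',c').
\end{equation}
\end{dfn}

By \eqref{eq:close}, each of these two equations implies the other.
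A braid move in $R(w_0)$ replaces one side of a face by the other, and
every face occurs in this way. So this is the definition used in
\cite[\S2.1]{NS}.

\subsection{Crystal structure.}
\label{subsec:cry}

Let $\lambda$ be a dominant coweight. We denote by $\mv(\infty)$ the set
of MV polytopes with $\mu_{w_0}=0$, and by $\mv(\lambda)$ the set of
those with $\mu_{w_0}=\lambda$ that are contained in $\Conv(W\lambda)$.
For $j \in I$, set
\begin{equation*}
W_j^{+}:=\{w \in W \mid s_jw<w\}
        =\{w \in W \mid \text{$w^{-1}\alpha_j$ is a negative root}\}.
\end{equation*}

\begin{thm}[{\cite[\S3 and Theorem~6.4]{Kam2}}] \label{thm:kam}
An MV polytope is determined by its vertices $\mu_w$,
$w \in W_j^{+} \cup \{e\}$. The sets $\mv(\infty)$ and $\mv(\lambda)$
are crystals isomorphic to the crystal bases $\CB(\infty)$ and
$\CB(\lambda)$ for $U_q(\Fg^{\vee})$, as follows. The weight $\wt P$ is
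$\mu_e$. If $\mu_e=\mu_{s_j}$, then $e_jP=\bzero$\,{\rm;} otherwise
$e_j$ adds $h_j$ to $\mu_e$ and fixes $\mu_w$ for all $w \in W_j^{+}$.
The operator $f_j$ is the partial inverse of $e_j$.
\end{thm}

We identify the crystals through these isomorphisms. The highest weight
element is the polytope consisting of one point. Let $e_j^{\max}P$ and,
in $\mv(\lambda)$, $f_j^{\max}P$ be the top and the bottom of the
$j$-string through $P$; their weights are interchanged by $s_j$.
By the theorem, $e_j^{\max}$ moves $\mu_e$ to $\mu_{s_j}$, and
$\ve_j(P)$ is the length of the edge $\{e,\,s_j\}$. In particular, two
elements of $\mv(\lambda)$ having the same $\mu_w$ for all
$w \in W_j^{+}$ have the same top, and so lie on one $j$-string.

\section{MV polytopes in Demazure crystals and opposite Demazure crystals.}
\label{sec:dem}

From now on, $\lambda$ is a dominant coweight, $x \in W$, and
$p:=\ell(xw_0)=m-\ell(x)$.

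\subsection{Demazure crystals.}
\label{subsec:dem}

The Demazure crystal $\mv_x(\lambda) \subset \mv(\lambda)$ indexes the
global basis of the $U_q^{+}(\Fg^{\vee})$-module generated by the
extremal vector of weight $x\lambda$; thus its weights lie in
$x\lambda+C$. Let $\mv_x$ stand for either $\mv_x(\lambda)$ or its
analogue $\mv_x(\infty)$. By \cite[Propositions~3.2.3 and 3.2.5]{Kas},
the set $\mv_e$ consists of the highest weight element, each
$\mv_x \cup \{\bzero\}$ is stable under all the $e_j$, and
$\mv_x=\bigcup_{N \ge 0} f_j^N \mv_{s_jx} \setminus \{\bzero\}$ when
$s_jx<x$. Therefore,
\begin{equation} \label{eq:dem}
P \in \mv_x \iff e_j^{\max}P \in \mv_{s_jx}
\qquad \text{if $s_jx<x$}.
\end{equation}

\subsection{Criterion for a Demazure crystal.}
\label{subsec:main}

For $\bi \in R(w_0)$, let $S(xw_0,\,\bi)$ be the set of sequences
$1 \le t_1<\dots<t_p \le m$ such that
$s_{i_{t_1}} \cdots s_{i_{t_p}}=xw_0$.

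\begin{thm}[{\cite[Theorem~3.2.1 and Proposition~3.3.1]{NS}}]
\label{thm:main}
For $P$ in $\mv(\lambda)$ {\rm(}resp., $\mv(\infty)${\rm)}, the
following are equivalent.
\begin{enumerate}
\item[\rm (a)] $P$ belongs to $\mv_x(\lambda)$
{\rm(}resp., $\mv_x(\infty)${\rm)}.
\item[\rm (b)] For some $\bi \in R(w_0)$, there is
$(t_1,\dots,t_p) \in S(xw_0,\,\bi)$ with $n^{\bi}_{t_q}(P)=0$ for all $q$.
\item[\rm (c)] The same holds for every $\bi \in R(w_0)$.
\end{enumerate}
\end{thm}

\subsection{Proof of Theorem~\ref{thm:main}.}
\label{subsec:prf-main}

Define $\pi_j \colon W \to W$ by $\pi_j(y):=\max(y,\,s_jy)$. These maps
are idempotent, and preserve $\le$ by the lifting property. They satisfy
the braid relations, since both sides of the relation for $i$, $k$ send
$y$ to the longest element of $\langle s_i,\,s_k \rangle y$. For a word
$\bj=(j_1,\dots,j_r)$, we set
$\pi_{\bj}:=\pi_{j_r} \circ \dots \circ \pi_{j_1}$.

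\begin{lem} \label{lem:word}
We have $\pi_{\bj}(x)=w_0$ if and only if some subword of $\bj$ is a
reduced word for $xw_0$.
\end{lem}

\begin{proof}
A word $(k_1,\dots,k_p)$ is a reduced word for $xw_0$ exactly when
$s_{k_p} \cdots s_{k_1}x=w_0$. If $\pi_{\bj}(x)=w_0$, then the letters of
$\bj$ at which the element goes up form such a word. Conversely,
$\pi_{\bj}(x) \ge s_{k_p} \cdots s_{k_1}x$ for any subword
$(k_1,\dots,k_p)$ of $\bj$, because $\pi_j$ preserves $\le$ and
$\pi_j(y)$ is at least $y$ and $s_jy$.
\end{proof}

Let $\bz(P,\,\bi)$ be the subword of $\bi$ formed by the letters $i_l$
with $n^{\bi}_l(P)=0$.

\begin{lem} \label{lem:inv}
The map $\pi_P:=\pi_{\bz(P,\,\bi)}$ does not depend on $\bi \in R(w_0)$.
\end{lem}

\begin{proof}
It suffices to compare the two sides of a face. For a square, opposite
edges have equal lengths and the two maps commute. For a hexagon, let
$\bz$ be a subword of $(i,k,i)$ or of $(k,i,k)$. The map $\pi_{\bz}$
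depends only on which of $(i)$, $(k)$, $(i,k)$, $(k,i)$ are subwords of
$\bz$. Indeed, this information determines $\bz$ up to the replacements
$(i,i) \leftrightarrow (i)$, $(k,k) \leftrightarrow (k)$, and
$(i,k,i) \leftrightarrow (k,i,k)$. Each of the four words occurs among
the edges of length zero on a side exactly when the corresponding entry
below vanishes:
\begin{equation*}
\begin{array}{c|cccc}
 & (i) & (k) & (i,k) & (k,i) \\ \hline
\text{side $(i,k,i)$} & \min(a,c) & b & a+b & b+c \\
\text{side $(k,i,k)$} & b' & \min(a',c') & b'+c' & a'+b'
\end{array}
\end{equation*}
The two rows are equal, by \eqref{eq:MV} and \eqref{eq:close}.
\end{proof}

By the two lemmas, each of (b) and (c) is equivalent to $\pi_P(x)=w_0$.
We prove by induction on $\ell(x)$ that
\begin{equation} \label{eq:crit}
P \in \mv_x \iff \pi_P(x)=w_0.
\end{equation}
For $x=e$, the right-hand side says that $n^{\bi}_l(P)=0$ for all $\bi$
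and $l$, that is, $P$ is a point; so does the left-hand side.
Now let $s_jx<x$, set $Q:=e_j^{\max}P$, and take $\bi$ with $i_1=j$.
Since $w_l \in W_j^{+}$ for $l \ge 1$, we have $n^{\bi}_1(Q)=0$ and
$n^{\bi}_l(Q)=n^{\bi}_l(P)$ for $l \ge 2$. As $\pi_j$ is idempotent, this
gives $\pi_Q=\pi_P \circ \pi_j$, whether or not $n^{\bi}_1(P)=0$.
Hence $\pi_Q(s_jx)=\pi_P(x)$, and by \eqref{eq:dem} and the induction
hypothesis,
\begin{equation*}
P \in \mv_x \iff Q \in \mv_{s_jx} \iff \pi_Q(s_jx)=w_0
\iff \pi_P(x)=w_0.
\end{equation*}
This proves Theorem~\ref{thm:main}, for $\mv(\lambda)$ and
$\mv(\infty)$ at once. \qed

\subsection{Criterion for an opposite Demazure crystal.}
\label{subsec:opdem}

Let $P_{x\lambda}$ be the unique element of $\mv(\lambda)$ of weight
$x\lambda$. The opposite Demazure crystal $\mv^x(\lambda)$ is defined
like $\mv_x(\lambda)$, with $U_q^{-}(\Fg^{\vee})$ in place of
$U_q^{+}(\Fg^{\vee})$. By \cite[Proposition~3.2.4 and \S4]{Kas}, it
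contains $P_{x\lambda}$ and is contained in $\mv^z(\lambda)$ for
$z \le x$. Moreover, $\mv^{w_0}(\lambda)=\{P_{w_0\lambda}\}$, and the dual
form of \eqref{eq:dem} holds:
\begin{equation} \label{eq:opdem}
P \in \mv^x(\lambda) \iff f_j^{\max}P \in \mv^{s_jx}(\lambda)
\qquad \text{if $s_jx>x$}.
\end{equation}

The equivalence of (a), (b), and (c) below is
\cite[Theorem~3.5.1]{NS}, together with the remark that follows it.

\begin{thm} \label{thm:opdem}
For $P \in \mv(\lambda)$, the following are equivalent.
\begin{enumerate}
\item[\rm (a)] $P \in \mv^x(\lambda)$.
\item[\rm (b)] For some $\bi \in R(w_0)$ with $w^{\bi}_p=xw_0$, we have
$\mu_{w^{\bi}_l}(P)=w^{\bi}_lw_0\lambda$ for all $p \le l \le m$.
\item[\rm (c)] The same holds for every $\bi \in R(w_0)$ with
$w^{\bi}_p=xw_0$.
\item[\rm (d)] The polytope $P$ contains the point $x\lambda$.
\end{enumerate}
\end{thm}

We prove this in \S\ref{subsec:prf-opdem}, after computing $f_j^{\max}$.

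\subsection{The bottom of a string as a reflection.}
\label{subsec:mirror}

\begin{prop} \label{prop:mirror}
Let $P \in \mv(\lambda)$ and $j \in I$. For all $w \in W_j^{+}$,
\begin{equation*}
\mu_w(f_j^{\max}P)=\mu_w(P), \qquad
\mu_{s_jw}(f_j^{\max}P)=s_j\mu_w(P).
\end{equation*}
\end{prop}

\begin{proof}
Write $\mu_w=\mu_w(P)$, and define $\ti{\mu}_w:=\mu_w$ and
$\ti{\mu}_{s_jw}:=s_j\mu_w$ for $w \in W_j^{+}$. It is enough to show that
$\ti{\mu}$ is an MV datum. Indeed, its polytope then belongs to
$\mv(\lambda)$, since $w_0 \in W_j^{+}$ and $\Conv(W\lambda)$ is stable
under $s_j$. By \S\ref{subsec:cry}, it lies on the $j$-string through
$P$, and its weight $s_j\mu_{s_j}$ is that of the bottom of the string.

Call an edge $\{w,\,ws_i\}$ \emph{crossing} if exactly one of its ends
is in $W_j^{+}$. This means that $s_i$ changes the sign of
$w^{-1}\alpha_j$, that is, $w\alpha_i=\pm\alpha_j$. Such an edge has the
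form $\{s_jv,\,v\}$ with $v \in W_j^{+}$, and its length for $\ti{\mu}$
is the integer $\pair{\alpha_j}{\mu_v}$. An edge or a face inside
$W_j^{+}$ has the same lengths for $\ti{\mu}$ as for $\mu$. Left
multiplication by $s_j$ carries it, with these lengths and with its
shortest element, to an edge or a face outside $W_j^{+}$. So we need only
examine the crossing edges and the faces containing them.

Let $u\langle s_i,\,s_k \rangle$ be such a face. The roots $u\alpha_i$
and $u\alpha_k$ are positive, and the simple root $\alpha_j$ cannot be
their sum; so we may assume that $\alpha_j=u\alpha_i$, and hence
$s_ju=us_i$. The face then has two crossing edges: the first edge of the
side beginning with $i$, and the last edge of the other side. Let $a$,
$c'$ be their lengths for $\mu$, and $\ti{a}$, $\ti{c}\,'$ their lengths
for $\ti{\mu}$. In a square, $a=c'$ and $\ti{a}=\ti{c}\,'$. In a hexagon,
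the last two edges of the side $(i,k,i)$ lie in $W_j^{+}$, and $s_j$ maps
them to the first two edges of the other side. Thus the lengths for
$\ti{\mu}$ along the two sides are
\begin{equation} \label{eq:sides}
(\ti{a},\,b,\,c) \quad \text{and} \quad (b,\,c,\,\ti{c}\,').
\end{equation}
From \eqref{eq:close} and \eqref{eq:MV} we get $\ti{a}+b=c+\ti{c}\,'$ and
$a+b=\min(a,c)+c'$. Subtracting, we obtain
\begin{equation} \label{eq:key}
\ti{a}=\max(a,c)+(\ti{c}\,'-c').
\end{equation}

\begin{claim*}
Every crossing edge $\{s_jv,\,v\}$ is at least as long for $\ti{\mu}$ as
for $\mu$.
\end{claim*}

We use descending induction on $\ell(v)$. Let $v=w_0$, and let $n$ be the
length for $\mu$. The point
$s_j\mu_{s_jw_0}=\lambda-(\pair{\alpha_j}{\lambda}-n)h_j$ lies in
$\Conv(W\lambda) \subset \lambda-C$, so $\pair{\alpha_j}{\lambda} \ge n$,
as required. If $v \ne w_0$, choose a simple reflection $s$ with $vs>v$,
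and consider the face containing $s_jv$, $v$, and $vs$. As $v$ is not its
longest element, our edge is the one of length $a$, and the induction
hypothesis gives $\ti{c}\,' \ge c'$. Hence $\ti{a} \ge a$, trivially for
a square and by \eqref{eq:key} for a hexagon. The claim follows.

By the claim, $\ti{\mu}$ is a GGMS datum. By the claim and
\eqref{eq:key}, we also have $\min(\ti{a},c)=c$ in each hexagon with a
crossing edge, and this is \eqref{eq:MV} for the lengths
\eqref{eq:sides}.
\end{proof}

For $P \in \mv(\lambda)$ and $\bi \in R(w_0)$, we set $P^{(0)}:=P$ and
$P^{(l)}:=f_{i_l}^{\max}P^{(l-1)}$.

\begin{cor} \label{cor:vertex}
We have $\mu_{w^{\bi}_l}(P)=w^{\bi}_l \wt P^{(l)}$ for $0 \le l \le m$,
and $n^{\bi}_l(P)=\ve_{i_l}(P^{(l-1)})$ for $1 \le l \le m$.
\end{cor}

\begin{proof}
The proposition gives $\mu_{s_jv}(P)=s_j\mu_v(f_j^{\max}P)$ whenever
$s_jv>v$. Applying this for $j=i_1,\dots,i_l$ in turn, we get the first
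formula. Stopping one step earlier, we get
$\mu_{w^{\bi}_l}(P)=w^{\bi}_{l-1}\mu_{s_{i_l}}(P^{(l-1)})$, and
subtracting $\mu_{w^{\bi}_{l-1}}(P)=w^{\bi}_{l-1}\mu_e(P^{(l-1)})$ gives
the second.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:opdem}.}
\label{subsec:prf-opdem}

Take any $\bi \in R(w_0)$ with $w^{\bi}_p=xw_0$. Then
$s_{i_p} \cdots s_{i_1}x=w_0$, and each factor increases the length.
So, by \eqref{eq:opdem}, condition (a) means that
$P^{(p)}=P_{w_0\lambda}$. In that case $P^{(l)}=P_{w_0\lambda}$ for all
$l \ge p$, and Corollary~\ref{cor:vertex} gives (c). Clearly (c) implies
(b), and (b) with $l=p$ implies (d). Finally, assume (d).
By \eqref{eq:poly} and Corollary~\ref{cor:vertex}, we have
$x\lambda \in xw_0(\wt P^{(p)}+C)$, that is,
$w_0\lambda \in \wt P^{(p)}+C$. Since $w_0\lambda$ is the lowest weight,
$P^{(p)}=P_{w_0\lambda}$. \qed

\section{Extremal MV polytopes.}
\label{sec:ext}

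\subsection{Vertices of an extremal MV polytope.}
\label{subsec:ext}

Let $\bi \in R(w_0)$, and let $\min S(xw_0,\,\bi)$ be the
lexicographically first element of $S(xw_0,\,\bi)$. Following
\cite[\S4.1]{NS}, we set $\beta_l:=w^{\bi}_{l-1}\alpha_{i_l}$ and
\begin{equation*}
\xi_m:=\lambda, \qquad
\xi_{l-1}:=
\begin{cases}
\xi_l & \text{if $l$ occurs in $\min S(xw_0,\,\bi)$}, \\
s_{\beta_l}\xi_l & \text{otherwise},
\end{cases}
\end{equation*}
where $s_{\beta}$ is the reflection in a root $\beta$. We also set
$x_l:=\pi_{(i_1,\dots,i_l)}(x)$ for $0 \le l \le m$, and
$W_{\le x}:=\{z \in W \mid z \le x\}$.

\begin{thm}[{cf.~\cite[Theorem~4.1.5]{NS}}] \label{thm:ext}
{\rm (1)} For all $\bi \in R(w_0)$ and $0 \le l \le m$,
\begin{equation*}
\mu_{w^{\bi}_l}(P_{x\lambda})=w^{\bi}_lx_l\lambda=\xi_l.
\end{equation*}

{\rm (2)} We have $P_{x\lambda}=\Conv(W_{\le x}\lambda)$.
\end{thm}

\begin{rem}
Part (1) includes the statement that the points $\xi_l$, for all $\bi$,
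fit together into one MV datum, which is
\cite[Lemma~4.1.3 and Proposition~4.1.4]{NS}.
\end{rem}

\subsection{Proof of Theorem~\ref{thm:ext}.}
\label{subsec:prf-ext}

If $s_jy>y$, then $y^{-1}h_j$ is a positive coroot, so $y\lambda+h_j$ is
not a weight of $\mv(\lambda)$. Thus $P_{y\lambda}$ is the top of its
$j$-string, and $P_{s_jy\lambda}$ is the bottom. It follows that
\begin{equation} \label{eq:extremal}
f_j^{\max}P_{y\lambda}=P_{\pi_j(y)\lambda}
\quad \text{for all $y \in W$ and $j \in I$}.
\end{equation}

(1) The first equality is immediate from \eqref{eq:extremal} and
Corollary~\ref{cor:vertex}. Since $\bi$ contains a reduced word for
$xw_0$, Lemma~\ref{lem:word} and its proof show that $x_m=w_0$, and that
the positions $l$ with $x_l \ne x_{l-1}$ form an element
$(t_1,\dots,t_p)$ of $S(xw_0,\,\bi)$. This element is the first one.
Indeed, if another element begins with $(t_1,\dots,t_{q-1},t)$, then
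$s_{i_t}$ lengthens $s_{i_{t_{q-1}}} \cdots s_{i_{t_1}}x$, while $t_q$ is
by construction the earliest position after $t_1,\dots,t_{q-1}$ with this
property. Now $w^{\bi}_mx_m=e$, and $w^{\bi}_{l-1}x_{l-1}$ equals
$w^{\bi}_lx_l$ if $x_l \ne x_{l-1}$, and $s_{\beta_l}w^{\bi}_lx_l$
otherwise. So the points $w^{\bi}_lx_l\lambda$ obey the recursion that
defines $\xi_l$.

(2) If $z \le x$, then
$P_{x\lambda} \in \mv^x(\lambda) \subset \mv^z(\lambda)$, so
$z\lambda \in P_{x\lambda}$ by Theorem~\ref{thm:opdem}. For the reverse
inclusion we use induction on $\ell(x)$, the case $x=e$ being clear.
Let $s_jx<x$. By \eqref{eq:extremal} and Proposition~\ref{prop:mirror},
each vertex of $P_{x\lambda}$ lies in
$P_{s_jx\lambda} \cup s_jP_{s_jx\lambda}$. This suffices, because
$W_{\le x}$ contains both $W_{\le s_jx}$ and $s_jW_{\le s_jx}$. \qed

\subsection{Extremal MV polytopes and opposite Demazure crystals.}
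\label{subsec:p-opdem}

\begin{thm}[{\cite[Theorem~4.5.1]{NS}}] \label{thm:p-opdem}
An element $P \in \mv(\lambda)$ belongs to $\mv^x(\lambda)$ if and only
if $P \supset P_{x\lambda}$.
\end{thm}

\begin{proof}
If $P \in \mv^x(\lambda)$, then $P \in \mv^z(\lambda)$ for all $z \le x$.
So $P$ contains $W_{\le x}\lambda$ by Theorem~\ref{thm:opdem}, and hence
$P_{x\lambda}$ by Theorem~\ref{thm:ext}\,(2). Conversely, if
$P \supset P_{x\lambda}$, then $x\lambda \in P$, and
Theorem~\ref{thm:opdem} applies.
\end{proof}

\section{Two further applications.}
\label{sec:more}

\subsection{Extremal MV polytopes and Demazure crystals.}
\label{subsec:KNS}

\begin{cor}[\cite{KNS}] \label{cor:KNS}
Every $P \in \mv_x(\lambda)$ is contained in $P_{x\lambda}$.
\end{cor}

\begin{proof}
By \eqref{eq:dem} and stability under $e_j$, the operator $f_j^{\max}$
maps $\mv_y(\lambda)$ into $\mv_{\pi_j(y)}(\lambda)$. Write a given
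$w \in W$ as $w^{\bi}_l$. Then $P^{(l)} \in \mv_{x_l}(\lambda)$, so
$\wt P^{(l)} \in x_l\lambda+C$. By Corollary~\ref{cor:vertex} and
Theorem~\ref{thm:ext}\,(1), this says that
$\mu_w(P) \in \mu_w(P_{x\lambda})+wC$. As $w$ is arbitrary,
\eqref{eq:poly} gives $P \subset P_{x\lambda}$.
\end{proof}

\subsection{Theorem~\ref{thm:main} from a single reduced word.}
\label{subsec:second}

Corollary~\ref{cor:vertex} explains why edges of length zero matter: they
mark the steps at which the sequence $P^{(0)},P^{(1)},\dots$ starts from
the top of a string. This leads to a second proof of
Theorem~\ref{thm:main}, in which Lemma~\ref{lem:inv} is replaced by
Kashiwara's string property \cite[Proposition~3.3.5]{Kas}: a $j$-string
meets $\mv_y(\lambda)$ in nothing, in its top alone, or in the whole
string.

We may assume that $P \in \mv(\lambda)$ with $\lambda$ regular. Indeed,
translating $P$ changes neither its edge lengths nor, by \eqref{eq:dem},
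its membership in a Demazure crystal. Also,
$P-\mu_{w_0}(P) \subset -C$, and for a regular dominant $\rho$, the sets
$\Conv(WN\rho)-N\rho$, $N \ge 1$, increase to $-C$; so a translate of $P$
lies in some $\mv(N\rho)$.

Fix $\bi \in R(w_0)$. Set $y_0:=x$, and let $y_l$ be $\pi_{i_l}(y_{l-1})$
if $n^{\bi}_l(P)=0$, and $y_{l-1}$ otherwise. We claim that
\begin{equation*}
P^{(l-1)} \in \mv_{y_{l-1}}(\lambda) \iff
P^{(l)} \in \mv_{y_l}(\lambda).
\end{equation*}
If $n^{\bi}_l(P)>0$, then neither polytope is the top of their common
string, and the string property applies. If $n^{\bi}_l(P)=0$, then
$P^{(l-1)}$ is the top. By \eqref{eq:dem}, the right-hand side is then
equivalent to $P^{(l-1)} \in \mv_y(\lambda)$ both for $y=s_{i_l}y_l$ and
for $y=y_l$, and $y_{l-1}$ is one of these two elements.

Corollary~\ref{cor:vertex} with $l=m$ gives $P^{(m)}=P_{w_0\lambda}$.
Since $\lambda$ is regular, its weight lies in $y_m\lambda+C$ only if
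$y_m=w_0$; thus $P^{(m)} \in \mv_{y_m}(\lambda)$ exactly when $y_m=w_0$.
Hence $P \in \mv_x(\lambda)$ if and only if
$\pi_{\bz(P,\,\bi)}(x)=w_0$, and Lemma~\ref{lem:word} completes the
proof. \qed

\end{document}
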